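\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\it Proof.} }{\hfill$\square$\medskip}

\begin{document}

\title{Hyperbolic volume and the Fourier transform of Turaev-Viro observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
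\maketitle

\begin{abstract}
The Fourier transform of the Turaev-Viro observable on the edges of a triangulation is conjectured by Yang to grow with the level at a rate equal to the volume of a hyperbolic cone manifold. We prove the conjectured lower bound, up to a bounded change of the colours, for every triangulation and every hyperbolic polyhedral metric with cone angles at most $2\pi$. For a general triangulation this was known only for sufficiently small cone angles. The same bound holds for the Crane-Yetter observable of a special 2-complex in a four-manifold, for any locally flat embedding. The proof uses an exact duality formula between the finite state sum and a state integral.
\end{abstract}

\section{Introduction}

This paper concerns the growth of the observables of the Turaev-Viro and Crane-Yetter models as the level increases. We show that they grow at least at the rate given by a hyperbolic volume, with no assumption that the cone angles are small and none on the combinatorics of the triangulation.

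The observables were introduced by Barrett, Garc\'\i a-Islas and Faria Martins \cite{BAR,BGM} to describe measurements in quantum gravity. They proved that the Fourier transform of the three-dimensional observable is the relativistic spin network invariant. The natural question about such a model is whether it recovers the classical solutions, which are metrics of constant curvature with cone singularities along the observed edges. Following the discovery by Chen and Yang \cite{CY} that the root of unity $q=e^{2\pi i/r}$ sees hyperbolic geometry, Yang \cite{Y} made this question into a precise conjecture.

Let $\cT$ be a finite set of tetrahedra with their faces glued in pairs, and $E$ its set of edges. It may be a triangulation of a closed 3-manifold, or an ideal triangulation of a manifold with boundary. Let $r$ be odd, $q=e^{2\pi i/r}$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. We use integer spins. A labelling $j\in\Z^E$ is admissible if the three spins of each face satisfy the triangle inequalities and have sum $T\le r-2$. The weight of a face is
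$$d=(-1)^T\,\frac{[j_1+j_2-j_3]!\,[j_2+j_3-j_1]!\,[j_3+j_1-j_2]!}{[T+1]!}.$$
For a tetrahedron, let $T_1,\dots,T_4$ be the sums of the spins on its faces and $P_1,P_2,P_3$ the sums on its three quadrilaterals. Its weight is the Racah sum $\sum_z h$, over $\max T_i\le z\le\min P_k$, where
$$h=\frac{(-1)^z\,[z+1]!}{\prod_{i=1}^4[z-T_i]!\,\prod_{k=1}^3[P_k-z]!}.$$
Let $F(j)$ be the product of the weights of all faces and tetrahedra. For a colouring $b\in\{0,1,\dots,r-2\}^E$, put
\begin{equation}\label{defZ}
Z_r(b)=\sum_{j\ \text{admissible}}F(j)\prod_{e\in E}(-1)^{b_e}\bigl[(2j_e+1)(b_e+1)\bigr].
\end{equation}
This is unchanged by $b_e\mapsto r-2-b_e$, so the colours can always be taken even. Up to a power of $N=\sum_j[2j+1]^2=r/(4\sin^2\frac{2\pi}r)$, it is the Fourier transform in \cite[Theorem 1]{BGM} for the whole 1-skeleton. Up to a power of $2$ independent of $r$, it is the relative Turaev-Viro invariant of \cite{Y}.

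A hyperbolic polyhedral metric on $\cT$ is obtained by gluing truncated hyperideal tetrahedra isometrically \cite{LY}. Put $\theta_e(b)=|2\pi-4\pi b_e/r|$. Yang's conjecture is that if $\theta(b^{(r)})$ converges to the cone angles of such a metric, then $\frac{2\pi}r\log Z_r(b^{(r)})$ converges to its volume. Our result needs only the dihedral angles of the metric.

\begin{definition}
An angle structure $\alpha$ on $\cT$ assigns a number $\ge0$ to each edge of each tetrahedron, so that the three numbers at any vertex of a tetrahedron have sum at most $\pi$. The cone angle $\theta_e(\alpha)$ is the sum of the numbers around $e\in E$. The volume $\vol(\alpha)$ is the sum of the volumes of the truncated hyperideal tetrahedra with these dihedral angles.
\end{definition}
When some of the inequalities are equalities, the volume is defined by continuity \cite{RIV}.

\begin{theorem}[Volume bound]\label{main}
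For any $\cT$ there is a constant $C$ with the following property. For every odd $r\ge C$ and every angle structure $\alpha$ with cone angles at most $2\pi$, there is a colouring $b$ with $|\theta_e(b)-\theta_e(\alpha)|\le C/r$ for all $e$, and
\begin{equation}\label{bound}
|Z_r(b)|\ \ge\ r^{-C}\exp\Bigl(\frac r{2\pi}\vol(\alpha)\Bigr).
\end{equation}
\end{theorem}

Thus for every metric to which Yang's conjecture applies, there are colourings $b^{(r)}$ converging to its cone angles for which $\liminf\frac{2\pi}r\log|Z_r(b^{(r)})|$ is at least its volume.

Yang \cite{Y} proved the conjecture for sufficiently small cone angles, which shows that the exponent in (\ref{bound}) cannot be increased. Related small-angle results are in \cite{BY,WY}. At cone angle $2\pi$, Meng, Wu and Yang \cite{MWY} treat a family of triangulations with one edge, and there are recent results for certain Dehn fillings of fundamental shadow links \cite{SH,MWYY}. The method of \cite{Y} is Poisson summation followed by a saddle point estimate. For small angles the saddle point is near the largest terms of the sum, and the other terms can be discarded. For large angles those terms can be exponentially larger than the expected answer. The proof given here does not estimate them.

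Theorem \ref{main} falls short of the full conjecture in two ways. We do not prove the upper bound, and we control the colouring only up to a bounded shift. In particular the theorem does not give a bound for the single value $Z_r(0)$, which is the subject of the Chen-Yang conjecture.

There is a corresponding result in four dimensions. Let $\Gamma$ be a special 2-complex, that is, the 2-skeleton dual to some $\cT$, so that its faces are indexed by $E$. Suppose $\Gamma$ is locally flat in a closed oriented 4-manifold $W$, in the sense of \cite{TU}. Let $\widetilde\Gamma$ be a regular neighbourhood, and $\gamma(b)\subset\partial\widetilde\Gamma$ the link of meridians of the faces, coloured by $b$. By \cite[Theorem 2]{BGM}, whose proof applies to the integer spin theory, the Crane-Yetter observable of $\Gamma$ is the Witten-Reshetikhin-Turaev invariant of this link, up to a factor of modulus $r^{O(1)}$.

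\begin{theorem}[4d volume bound]\label{fourd}
For any such $\Gamma\subset W$ there is a constant $C$ with the following property. For every odd $r\ge C$ and every angle structure $\alpha$ with cone angles at most $2\pi$, there is an even colouring $b$ with $|\theta_e(b)-\theta_e(\alpha)|\le C/r$ for all $e$, and
$$\bigl|Z_{WRT}(\partial\widetilde\Gamma,\gamma(b))\bigr|\ \ge\ r^{-C}\exp\Bigl(\frac r{2\pi}\vol(\alpha)\Bigr).$$
\end{theorem}
The exponent depends only on the abstract 2-complex, and $\partial\widetilde\Gamma$ need not be a double.

Both theorems come from an identity which expresses a number of modulus at least $r^{-C}$ as a linear combination of a bounded number of values $Z_r(b)$. The coefficients are state integrals, and they are exponentially small. One of the values must therefore be exponentially large.

The integrals are built from the $6j$-symbols of Ponsot and Teschner \cite{PT,TV}. Liu, Ming, Sun, Wu and Yang \cite{LMSWY} proved that state integrals of these symbols decay at the rate of the volume, and the use of angles to choose contours is familiar from \cite{AK}. The identity is a Christoffel-Darboux formula in several variables. It is related to the Riemann identities for $q$-hypergeometric integrals \cite{TA}, and to the quadratic relations and dualities studied by Garoufalidis, Zagier and Wheeler \cite{GZ,GW}.

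Section \ref{sectet} treats one tetrahedron, section \ref{sectri} proves the identity and theorem \ref{main}, and section \ref{secfour} proves theorem \ref{fourd} and gives examples.

\section{The tetrahedron}\label{sectet}

\subsection{Difference modules}

In algebraic statements $q$ is an indeterminate. Put $K=\C(q)$, $Q=q^2$, $Y_e=Q^{j_e}$ and $\cO=K[Y_e^{\pm1}]$. A \emph{wall} is a linear form $v(j)=\pm j_1\pm j_2\pm j_3$ in the spins of a face. Its coefficients have odd sum, so it is non-zero even when edges are identified. Let $\cR$ be obtained from $\cO$ by inverting the \emph{wall factors} $1-Q^{n+v(j)}$, $n\in\Z$. The shift $\sigma_e\colon j_e\mapsto j_e+1$ acts on both rings.

A \emph{difference module} is a finitely generated $\cR$-module with commuting invertible semilinear operators $\sigma_e$. We use this notion for one tetrahedron with six independent spins, for $\cT$, and for the \emph{diagonal}, where all spins are equal and there is one shift $\sigma=\prod\sigma_e$. Modules restrict from each of these settings to the next.

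\begin{lemma}\label{tann}
Difference modules are projective over $\cR$. A shift-invariant element which vanishes at one point of $\mathrm{Spec}\,\cR$ is zero. A tensor product of semisimple difference modules is semisimple.
\end{lemma}

\begin{proof}
The monomials in $\cO$ are eigenvectors of the shifts with distinct characters. So a non-zero invariant ideal of $\cR$ contains a monomial, and is the whole ring. Apply this to the Fitting ideals of a module for the first statement, and to the ideal of coordinates of an invariant element for the second. The difference modules therefore form a Tannakian category over $K$ \cite{DE}. In characteristic zero, tensor products in such a category preserve semisimplicity, by Chevalley's theorem \cite{CH}.
\end{proof}

Each construction below uses finitely many algebraic identities, chosen before $r$ and $\alpha$. They can be specialised to $q=e^{2\pi i/r}$ once $r$ is large, which is always assumed. A fixed element of $K$ then has modulus at most $r^C$. The letter $C$ denotes constants which do not depend on $r$ or $\alpha$.

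\subsection{The Racah sum}

Take six independent spins. Put $P_4=-2$, $\ell_i=z-T_i$ and $\ell_{4+k}=P_k-z$, for $1\le i,k\le4$. Under shifts of the variables, $h$ is multiplied by the same factors as $\prod_{n=1}^8 1/[\ell_n]!$. In the same way, the factor $(-1)^T/[T+1]!$ in $d$ behaves as $[-2-T]!$. Each $\sigma_ed/d$ is a unit of $\cR$, so $d$ generates a difference module of rank one.

Let $\tau$ be the shift of $z$, and put $w=Q^z$, $\xi_i=Q^{T_i}$, $\eta_k=Q^{P_k}$. If the edge $e$ lies in the faces $i,i'$ and the quadrilaterals $k,k'$, then
\begin{equation}\label{edgeshift}
\frac{\sigma_eh}h=(\text{monomial in }q,Y)\,\frac{(w-\xi_i)(w-\xi_{i'})}{(w-Q\eta_k)(w-Q\eta_{k'})}.
\end{equation}
For $n\in\Z_{\ge0}^8$, with sum $|n|$, define
$$h_n=h\Big/\prod_{i=1}^4\prod_{m=1}^{n_i}(w-Q^{-m}\xi_i)\ \prod_{k=1}^4\prod_{m=1}^{n_{4+k}}(w-Q^m\eta_k),$$
$$A_n=\prod_k(w-Q^{n_{4+k}}\eta_k),\qquad B_n=\prod_i(w-Q^{-n_i}\xi_i).$$
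Since $\sum P_k=\sum T_i-2$, we have
\begin{equation}\label{zshift}
\tau(h_nB_n)=Q^{3-|n|}h_nA_n,\qquad A_n(0)=Q^{|n|-2}B_n(0).
\end{equation}

Let $\cL$ be the set of formal expressions $h_np(w)$, with $p\in\cR[w]$ of degree at most $|n|$. Let $\cL_+$ be defined in the same way, with $p$ any Laurent polynomial. Both are stable under $\tau^{\pm1}$ and $\sigma_e^{\pm1}$. Put
$$\cV_+=\cL_+/(\tau-1)\cL_+,\qquad \cV=\text{the image of $\cL$ in $\cV_+$}.$$
Up to a monomial, $h_n$ is $h$ with the arguments of its factorials shifted. So it is a finitely supported function of the integer $z$, and summation over $z$ kills $(\tau-1)\cL_+$. In this way each $v\in\cV_+$ has a \emph{value} $v(j)$, provided that $j$ is admissible and its distance from the boundary of the admissible region exceeds a constant depending on $v$. No denominator vanishes there at $q=e^{2\pi i/r}$. The value of $h$ is the Racah sum.

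\begin{lemma}\label{ranktwo}
The module $\cV$ is a difference module, free of rank two.
\begin{enumerate}
\item[(a)] On the diagonal, no line in $\cV$ is stable under a power $\sigma^k$, $k\ge1$. In particular $\cV$ and its restrictions are simple.
\item[(b)] If $e$ and $e'$ are opposite edges, then $h$ and $\sigma_{e'}h$ form a basis at the generic point of the divisor $qY_e=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{zshift}),
$$(\tau-1)(h_nB_n/w)=h_nR_n,\qquad R_n=(Q^{2-|n|}A_n-B_n)/w .$$
For $|n|\ge2$, $R_n$ is a polynomial of degree at most $|n|$. Its value at a root of $A_n$ or $B_n$ is a monomial times four wall factors, and so is a unit. Subtracting a multiple of $R_n$ from $p$, we can make $p$ vanish at any one of these roots, and so lower any positive entry of $n$ by one. Hence $\cV$ is generated by $h_n$ and $wh_n$, for any fixed $n$ with $|n|=1$.

This procedure has no pole at $q=1$. There all the $R_n$ become one quadratic $R=(A_0-B_0)/w$. So the matrix which the procedure gives for a shift, acting on the two generators, becomes at $q=1$ the matrix of multiplication by the corresponding ratio (\ref{edgeshift}) in the algebra $\C(Y)[w]/(R)$.

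On the diagonal, at $q=1$, we have $A_0=(w-1)(w-Y^4)^3$ and $B_0=(w-Y^3)^4$. Put $s=(w-Y^3)/(w-Y^4)$ and $c=1/Y$. The equation $A_0=B_0$ becomes
$$(s-1)(s-c)\bigl(s^2+(1+c)s+1+c+c^2\bigr)=0,$$
in which the last factor corresponds to $R$. Its discriminant $-(3+2c+3c^2)$ is not a square. The ratio of its roots is not constant, because $(1+c)^2/(1+c+c^2)$ is not. So no positive power of $s$ lies in $\C(Y)$. Now $\sigma^kh/h$ is a monomial times $s^{12k}$, and multiplication by this element of the quadratic field has no eigenvector over $\C(Y)$.

It follows that the semilinear map of $K(Y)^2$ given by the matrix of $\sigma$ has no stable line, and nor has any power of it. Indeed, a vector spanning such a line could be scaled to be regular and non-zero at $q=1$, and would give an eigenvector. The relations between the two generators form a stable subspace, so the rank is $0$ or $2$. It is not $0$, since on the diagonal the last term of the Racah sum has strictly lower order at $q=0$ than the others. By lemma \ref{tann}, $\cV$ is free of rank two, and a proper non-zero submodule would restrict to a stable line. This proves (a).

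For (b), set $q=1$ and $Y_e=-1$. The polynomial $R$ still has degree two, and it suffices to show that $\sigma_{e'}h/h$ is not a scalar modulo $R$. With $i,i',k,k'$ as in (\ref{edgeshift}) for the edge $e'$, its norm is a monomial times
$$A_0(\xi_i)A_0(\xi_{i'})\big/B_0(\eta_k)B_0(\eta_{k'}).$$
The irreducible factor $\xi_i-1$ occurs here exactly once, whereas the norm of a scalar is a square.
\end{proof}

Bounding the orders of the poles at $w=0,\infty$ shows that $\cV_+$ is a union of difference modules. In particular it is flat over $\cR$.

\subsection{The dual integral}

Put $X=r/2$, so that $Q^x=e^{2\pi ix/X}$. For $0<\re x<X$ let $L(x)=\int_0^x\log(2\sin\frac{\pi u}X)\,du$, and define
$$\log S(x)=\frac\pi2\int_\R\frac{L(x+\frac12+iy)}{\cosh^2\pi y}\,dy .$$
Moving the contour across the double pole of the kernel gives
\begin{equation}\label{Sshift}
S(x)=2\sin(\pi x/X)\,S(x-1).
\end{equation}
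Also $S(x)S(X-1-x)=1$. This is the double sine function $S_{\mathsf b}(\mathsf b(x+1))$, with $\mathsf b^2=1/X$. Put
$$f(t)=\re\int_0^t\log(2\sin\pi u)\,du\qquad(0<\re t<1).$$
The vertical derivative of $\re L$ is bounded by $\pi/2$. Hence, uniformly on the strip,
\begin{equation}\label{Sest}
\log|S(x)|=Xf\bigl((x+\tfrac12)/X\bigr)+O(1).
\end{equation}

Now replace the spins by complex numbers $x_e$ with $\re x_e-X/2$ bounded, and $z$ by a complex number $\zeta$. In the forms $\ell_n$ replace $P_4$ by $r-2$, which does not change any quantum integer. Define
$$\hat d(x)=S(x_1+x_2-x_3)\,S(x_2+x_3-x_1)\,S(x_3+x_1-x_2)\,S(r-2-T),$$
$$\hat g(\zeta,x)=\prod_{i=1}^4S(\ell_i)\prod_{k=1}^4S(\ell_{4+k}-1).$$
In each product the sum of the arguments is constant. So by (\ref{Sshift}), $\hat d$ obeys the shift relations of $d$, and $\hat g$ obeys those of the formal expression
$$g=1\Big/\Bigl(h\prod_{k=1}^4[\ell_{4+k}]\Bigr).$$
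These are also the shift relations of $h(-4-\zeta,-1-j)$. Let $\cL^\vee$ and $\cV^\vee\subset\cV_+^\vee$ be the modules obtained from $\cL$ and $\cV\subset\cV_+$ by this substitution. Writing $\omega=Q^\zeta$, the elements of $\cL^\vee$ are products of $g$ with rational functions of $\omega$ which are finite at $0$ and $\infty$. Their denominators are products of factors $\omega-Q^m\xi_i$ with $m\ge0$ and $\omega-Q^{-m}\eta_k$ with $m\ge1$.

For $v\in\cV_+^\vee$, define $\hat v(x)$ by replacing $g$ with $\hat g$ and integrating upwards along a line
\begin{equation}\label{line}
\re\zeta=(\tfrac32+t)X,\qquad C/r\le t\le\tfrac12-C/r .
\end{equation}
The integrand is holomorphic between these lines and decays exponentially by (\ref{Sest}). So $\hat v$ is well defined, holomorphic and independent of $t$, and the map $v\mapsto\hat v$ is $\cR$-linear and commutes with shifts.

A \emph{flat section} of a difference module is a holomorphic choice of a vector $G(x)$ in the fibre at $Y=Q^x$, such that the map $\lambda\mapsto\lambda(G(x))$ on the dual module commutes with shifts. Let $j^0$ be the labelling with all spins equal to $n_0=\lfloor r/4\rfloor$.

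\begin{lemma}\label{wronsk}
There is a shift-invariant element $\beta=\sum v_m^\vee\otimes v_m$ of $\cV^\vee\otimes_\cR\cV$ such that
$$\Bigl|\sum\hat v_m^\vee(j^0)\,v_m(j^0)\Bigr|\ge r^{-C}.$$
Thus $G_\Delta(x)=\sum\hat v_m^\vee(x)\,v_m$ is a flat section of $\cV$ whose value at $j^0$ has modulus at least $r^{-C}$.
\end{lemma}

\begin{proof}
Take $n=(1,1,0,\dots,0)$ and write $A=A_n$, $B=B_n$ and
$$\varphi=h_nB/w=h\,(w-\xi_3)(w-\xi_4)/w .$$
By (\ref{zshift}), $\tau\varphi/\varphi=A/B$, and $A$, $B$ are monic quartics with $A(0)=B(0)$. Consider the kernel
$$\kappa=\frac{\varphi(z)}{\varphi(\zeta)}\,\frac1{1-w/\omega},$$
and let $\tau$ shift $z$ and $\zeta$ together. Then
$$(\tau-1)\kappa=\frac{\varphi(z)}{B(w)}\,\frac{p(\omega,w)}{\varphi(\zeta)A(\omega)},\qquad
p=\omega\,\frac{A(w)B(\omega)-B(w)A(\omega)}{\omega-w}.$$
As $p$ is a polynomial, this defines a class $\beta\in\cV_+^\vee\otimes\cV_+$. The pole at $w=\omega$ also cancels in $(\sigma_e-1)\kappa$. So $(\sigma_e-1)\beta$ is the class of $(\tau-1)(\sigma_e-1)\kappa$, which is zero.

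Taking the coefficients of $w^0$ and $\omega^4$ gives
$$p=-A(0)\,(A-B)(\omega)+\omega^4\,(A-B)(w)+\sum_{1\le m,m'\le3}p_{mm'}\,\omega^mw^{m'}.$$
The first two terms have zero class, because $(A-B)/(\varphi A)=(1-\tau)\varphi^{-1}$ and $\varphi(A-B)/B=(\tau-1)\varphi$. For $1\le m\le3$ we have $\varphi w^m/B=h_nw^{m-1}\in\cL$. Likewise $\omega^m/(\varphi A)$ is a unit times $g\,\omega^{m-1}/\bigl((\omega-\xi_3)(\omega-\xi_4)\bigr)\in\cL^\vee$. Hence $\beta$ lies in $\cV^\vee\otimes\cV$, which by flatness is a submodule of $\cV^\vee_+\otimes\cV_+$.

At $x=j^0$, let $J(\zeta)$ be the sum of $\kappa$ over $z$, with $g$ replaced by $\hat g$. The number to be estimated is $\int\bigl(J(\zeta+1)-J(\zeta)\bigr)d\zeta$. Take the line $\re\zeta=z_0-\frac14$, where $z_0=\lfloor 7X/4\rfloor$. The kernel has poles at $\zeta\in z+X\Z$, and $3n_0\le z\le4n_0$. So the only pole crossed is at $\zeta=z=z_0$, and the integral is
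$$X\,\hat g(z_0,j^0)\,h(z_0,j^0)\prod_k[\ell_{4+k}].$$
Now use $[z+1]!\,[r-2-z]!=\pm[r-1]!$ and (\ref{Sshift}). The eight factorials $[\ell_n]!$ cancel. Since $\sum\ell_n=r-2$ and $\prod_{m=1}^{r-1}|2\sin\frac{2\pi m}r|=r$, the modulus is $Xr|S(0)|^8$ times a fixed power of $2\sin\frac{2\pi}r$. By (\ref{Sest}) this is at least $r^{-C}$.
\end{proof}

The same cancellation shows that
\begin{equation}\label{faceratio}
|d(j^0)/\hat d(j^0)|\ge r^{-C}.
\end{equation}

\subsection{Reflections}

The kernel in (\ref{defZ}) is a sine, and we shall need to know that its two exponentials do not cancel. This follows from a symmetry of the Ponsot-Teschner symbol. In the form given by Teschner and Vartanov \cite{TV} (see also \cite{LMSWY}), the symbol is a constant multiple of
$$\prod_{\text{faces}}\hat d(x)^{-1/2}\int\hat g(\zeta,x)\,d\zeta,$$
and it is invariant under each of the six reflections $x_e\mapsto X-1-x_e$.

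Fix $e$, write $\bar x$ for the reflected point, and let $\delta$ be the product of $d$ over the two faces containing $e$. For each of these faces $\hat d(\bar x)=1/\hat d(x)$. The symmetry therefore reads
\begin{equation}\label{PTsym}
\int\hat g(\zeta,\bar x)\,d\zeta=\hat\delta(x)^{-1}\int\hat g(\zeta,x)\,d\zeta .
\end{equation}
On difference operators the reflection acts by an involution $p\mapsto\bar p$, with $\bar Y_e=1/(QY_e)$ and $\bar\sigma_e=\sigma_e^{-1}$. The reflection $j_e\mapsto-1-j_e$ acts in the same way. Write $\delta\cV$ for the tensor product of $\cV$ with the rank one module generated by $\delta$.

\begin{lemma}\label{reflect}
The rule $\iota(ph)=\bar p(\delta h)$ defines a map $\iota\colon\cV\to\delta\cV$, and $\iota\,G_\Delta(\bar x)=\hat\delta(x)^{-1}\,\delta\,G_\Delta(x)$.
\end{lemma}

\begin{proof}
First define $\iota^\vee\colon\cV^\vee\to\delta^{-1}\cV^\vee$ by $\iota^\vee(pg)=\bar p(\delta^{-1}g)$. If $pg=0$, then by (\ref{PTsym}) the integral attached to $\bar p(\delta^{-1}g)$ vanishes for all large $r$. If this element were non-zero it would generate the simple module $\delta^{-1}\cV^\vee$, and the integrals in lemma \ref{wronsk} would vanish too. So $\iota^\vee$ is well defined. The substitution $j\mapsto-1-j$ in all six spins exchanges $g$ with $h$ and $\delta^{-1}$ with $\delta$. Hence $\iota$ is also well defined.

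By (\ref{PTsym}), $\iota^\vee$ corresponds to reflection of the integrals. So it remains to show that $(\iota^\vee\otimes\iota)\beta=\beta$. Let $e'$ be opposite to $e$, and expand $\beta$ in the elements $\sigma_{e'}^mg\otimes\sigma_{e'}^{m'}h$, where $m,m'\in\{0,1\}$. These are fixed by $\iota^\vee\otimes\iota$, because $\delta$ does not involve $e'$. By lemma \ref{ranktwo}(b), the coefficients are regular at the generic point of $qY_e=-1$. This divisor is fixed pointwise by the reflection. So the invariant element $(\iota^\vee\otimes\iota)\beta-\beta$ vanishes there, and is zero by lemma \ref{tann}.
\end{proof}

\subsection{The volume estimate}

Let $\alpha$ be an angle structure on one tetrahedron. Let $\rho_i$ be half the sum of the angles at the vertex opposite to face $i$, and $\chi_k$ half the sum of the angles on quadrilateral $k$, with $\chi_4=0$. Let $\Lambda$ be the Lobachevsky function.

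\begin{lemma}\label{sixteen}
There are real numbers $a_+,a_-$ for which the sixteen angles
$$a_++\rho_i,\qquad a_--\rho_i,\qquad \tfrac\pi2-a_+-\chi_k,\qquad\tfrac\pi2-a_-+\chi_k$$
are non-negative, and the sum $\Psi$ of the values of $\Lambda$ on them is $2\vol(\alpha)$.
\end{lemma}

\begin{proof}
By compactness we may assume that the inequalities defining an angle structure are strict. Then $0<\rho_i<\frac\pi2$ and $|\chi_k-\rho_i|<\frac\pi2$. Put
$$\Phi(a)=\sum_i\Lambda(a-\rho_i)+\sum_k\Lambda(\tfrac\pi2-a+\chi_k),$$
so that $\Psi=\Phi(a_-)-\Phi(-a_+)$. The angles are positive when
$$\max\rho_i<a_-<\tfrac\pi2,\qquad \max\chi_k-\tfrac\pi2<-a_+<\min\rho_i .$$
These two intervals are non-empty, and disjoint modulo $\pi$. In each of them the equation
$$\prod_i\sin(a-\rho_i)=\prod_k\cos(a-\chi_k)$$
has a root, since one side vanishes at each end while the other is positive. Take these roots for $a_-$ and $-a_+$. The equation is quadratic in $e^{2ia}$. The Murakami-Yano formula \cite{MY}, proved for truncated tetrahedra by Ushijima \cite[Theorem 1.1]{US}, states that the values of $\Phi$ at its two roots differ by $2\vol(\alpha)$. (In their notation $\Phi(a)=\im U(-e^{-2ia})$.)

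To fix the sign, define $t$ by $a_++a_-=\pi-2\pi t$. Then $\Psi$ is the total volume of the eight ideal tetrahedra with angles
$$(a_++\rho_i,\ a_--\rho_i,\ 2\pi t),\qquad(\tfrac\pi2-a_+-\chi_k,\ \tfrac\pi2-a_-+\chi_k,\ \pi-2\pi t),$$
and so is non-negative.
\end{proof}

\begin{lemma}\label{decay}
Fix $v\in\cV^\vee$ and a bound for $|\re x_e-X/2|$. For every sufficiently large constant $D$ there is $C$ such that, for all $\alpha$ and all $r\ge C$,
$$|\hat v(x)|\le r^C\exp\Bigl(-\frac r{2\pi}\vol(\alpha)+X\Bigl(1-\frac Dr\Bigr)\sum_e\alpha_ey_e-c_0D\sum_e|y_e|\Bigr).$$
Here $y_e=\im x_e/X$, and $c_0>0$ is an absolute constant.
\end{lemma}

\begin{proof}
For $0<t<\frac12$ and $|\gamma|\le\frac\pi2-\pi t$, and all real $u$,
\begin{equation}\label{legendre}
f(t+iu)\le\gamma u-\frac1{2\pi}\Bigl(\Lambda(2\pi t)+\Lambda(\tfrac\pi2-\pi t+\gamma)+\Lambda(\tfrac\pi2-\pi t-\gamma)\Bigr).
\end{equation}
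Indeed $f(t+iu)$ is concave in $u$, with derivative $-\arctan(\cot\pi t\tanh\pi u)$. The maximum over $u$ of $f-\gamma u$ has the same derivative in $\gamma$ as the last term of (\ref{legendre}), and they agree at $\gamma=0$.

Put $\epsilon=D/r$. Take $a_\pm$ from lemma \ref{sixteen}, and replace $(\alpha,a_+,a_-)$ by
$$(1-\epsilon)(\alpha,a_+,a_-)+\epsilon\,(0,\tfrac\pi4,\tfrac\pi4).$$
The sixteen angles are now at least $\epsilon\pi/4$. With these new data, define $t$ and $s$ by $a_\pm=\frac\pi2-\pi t\pm s$. Then $\epsilon/4\le t\le\frac12-\epsilon/4$, so for large $D$ the line (\ref{line}) may be used. On it, put $y_0=\im\zeta/X$. Up to real errors $O(1/r)$,
$$\ell_i/X=t+iu_i,\qquad\ell_{4+k}/X=\tfrac12-t+iu_{4+k},$$
where $u_i=y_0-T_i(y)$, $u_{4+k}=P_k(y)-y_0$ for $k\le3$, and $u_8=-y_0$. Put $\gamma_i=s+\rho_i$ and $\gamma_{4+k}=s+\chi_k$. Comparing coefficients gives
$$\sum_{n=1}^8\gamma_nu_n=(1-\epsilon)\sum_e\alpha_ey_e .$$

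Apply (\ref{legendre}) to the eight factors of $\hat g$, with slopes $\gamma_n-\frac{\epsilon\pi}8\,\mathrm{sign}\,u_n$. The terms $\Lambda(2\pi t)$ and $\Lambda(\pi-2\pi t)$ cancel. The remaining angles are within $O(\epsilon)$ of those in lemma \ref{sixteen}, so their values of $\Lambda$ add up to $2\vol(\alpha)+O(\epsilon\log(1/\epsilon))$. Thus $X$ times the sum of the eight values of $f$ is at most
$$-\frac r{2\pi}\vol(\alpha)+X(1-\epsilon)\sum_e\alpha_ey_e-\frac{\pi D}{16}\sum_n|u_n|+O(D\log r).$$
Now use (\ref{Sest}). The bounded real shifts of the arguments, and the rational function $v/g$, contribute a factor at most $r^{C'}\exp(C'\sum|u_n|)$, with $C'$ independent of $D$. The $u_n$ determine $y_0$ and the $y_e$ linearly. So for large $D$ we can integrate over $y_0$ and obtain the result.
\end{proof}

\section{Triangulations}\label{sectri}

To cover theorem \ref{fourd} at the same time, fix integers $\nu_e$ and include in $F(j)$ the extra factor
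\begin{equation}\label{twist}
\prod_e\vartheta(j_e)^{\nu_e},\qquad\vartheta(x)=e^{-\pi ix}q^{x(x+1)}.
\end{equation}
Theorem \ref{main} is the case $\nu=0$. Note that $\sigma\vartheta/\vartheta=-QY$ and $\vartheta(X-1-x)=\vartheta(x)$. Also $\log|\vartheta(x)|=O(|\im x|/X)$ when $\re x-X/2$ is bounded.

\subsection{The module generated by the state sum weight}

Let $\cM$ be the tensor product of one copy of $\cV$ for each tetrahedron of $\cT$, and the rank one modules generated by the face weights and by (\ref{twist}). By lemmas \ref{tann} and \ref{ranktwo} it is semisimple. It contains an element $F$ whose value is $F(j)$. Multiplying the sections $G_\Delta$, and the flat sections $\hat d(x)^{-1}d$ and $\vartheta(x_e)^{-\nu_e}\vartheta^{\nu_e}$ of the rank one factors, gives a flat section $G_0$ of $\cM$. By lemma \ref{wronsk} and (\ref{faceratio}), its value at $j^0$ has modulus at least $r^{-C}$.

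To reflect an edge $e\in E$, apply lemma \ref{reflect} to each edge of each tetrahedron which is identified with $e$. If a face has an odd number of reflected edges, it gains a factor $d$ from the tetrahedron on each side, and its own factor $d$ becomes $d^{-1}$. If the number is even, nothing changes. We obtain commuting semilinear involutions $\iota_e$ of $\cM$ with
\begin{equation}\label{iotas}
\iota_e(pF)=\bar pF,\qquad \iota_e\,G_0(\bar x)=G_0(x).
\end{equation}

A general element of $\cM$ shifts the spins in different tetrahedra independently, and its Fourier transform is not a combination of the $Z_r(b)$. We therefore pass to the difference submodule $\cN\subset\cM$ generated by $F$.

\begin{lemma}\label{project}
There is a projection $\Pi\colon\cM\to\cN$ of difference modules which commutes with the $\iota_e$. The flat section $G=\Pi G_0$ satisfies $G(j^0)=G_0(j^0)$.
\end{lemma}

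\begin{proof}
A projection exists by semisimplicity. Average it over the finite group generated by the $\iota_e$. It remains to show that $G_0(j^0)$ lies in the fibre of $\cN$.

Let $m$ be the number of tetrahedra. On the diagonal, $\cM$ is $\cV^{\otimes m}$ up to a factor of rank one, and $G_0(j^0)$ is a multiple of the symmetric tensor $G_\Delta(j^0)^{\otimes m}$. The restriction of $\cN$ contains $(\sigma^kh)^{\otimes m}$ for all $k$. By lemma \ref{ranktwo}(a), no two of the vectors $\sigma^kh$ are proportional. So by Vandermonde's determinant, $m+1$ of these tensors are linearly independent. The module of symmetric tensors has rank $m+1$. Its quotient by the submodule which the $(\sigma^kh)^{\otimes m}$ generate is projective of rank zero, and hence vanishes.
\end{proof}

Extend $F(j)$ to a function $\widetilde F$ on $(\Z/r)^E$ which is odd under each reflection $j_e\mapsto-1-j_e$, and zero away from the images of the admissible labellings. Defining $Z_r(b)$ by (\ref{defZ}) for all $b\in\Z^E$, we have
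\begin{equation}\label{fourier}
\Bigl|\sum_{j\in(\Z/r)^E}\widetilde F(j)\,Q^{m\cdot j}\Bigr|=|q-q^{-1}|^{|E|}\,|Z_r(m-\mathbf 1)|\qquad(m\in\Z^E),
\end{equation}
where $\mathbf 1=(1,\dots,1)$.

Let $\cA$ be the algebra of difference operators with coefficients in $\cO$. These have no wall denominators, so they can be applied to $\widetilde F$ at every point. Let $I\subset\cA$ be the left ideal of all $p$ such that $pF=0$ in $\cN$ and $p\widetilde F=0$ for all large $r$. Put $\cN_0=\cA/I$.

\begin{lemma}\label{localise}
$\cR\otimes_\cO\cN_0=\cN$.
\end{lemma}

\begin{proof}
Suppose $pF=0$ in $\cN$. By (\ref{iotas}), every reflection of $p$ also kills $F$. Consider a point $j$ at which every wall is further than a suitable constant $C$ from $r\Z$. Either $j$ is well inside an image of the admissible region, or $\widetilde F$ vanishes at all the translates of $j$ which occur in $p$. In both cases $(p\widetilde F)(j)=0$. The product of the wall factors $1-Q^{n+v(j)}$ with $|n|\le C$ vanishes at all other points. So its product with $p$ lies in $I$.
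\end{proof}

\subsection{The duality formula}

Let $\alpha$ be an angle structure on $\cT$, and $D$ a large constant. Choose $\mu_e\in\Z+\frac12$ within distance $1$ of $X(1-D/r)\,\theta_e(\alpha)/2\pi$. Fix an element $\lambda$ of the dual module $\cN^*$ and a bound for $|\re x_e-X/2|$. If $D$ is large enough, then
\begin{equation}\label{small}
\bigl|\lambda(G(x))\,Q^{\mu\cdot x}\bigr|\le r^C\exp\Bigl(-\frac r{2\pi}\vol(\alpha)-\sum_e\frac{|\im x_e|}X\Bigr).
\end{equation}
To see this, write $\lambda(G(x))$ as a finite sum of products, each containing one integral $\hat v$ for each tetrahedron, and apply lemma \ref{decay}. The linear terms $X(1-D/r)\theta_ey_e$ are cancelled, up to $O(|y_e|)$, by $|Q^{\mu\cdot x}|=e^{-2\pi\mu\cdot y}$. The other factors are bounded by $r^Ce^{C\sum|y_e|}$, with $C$ independent of $D$. For the coefficients in $\cR$, this holds because $Q^{v(x)}$ has argument close to $\pi$ for every wall $v$. For $1/\hat d$ it follows from (\ref{Sest}) and $f(\frac12+iu)=0$.

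\begin{theorem}[Duality]\label{duality}
There are finitely many $\lambda_k\in\cN^*$ and $p_k\in\cA$, independent of $r$ and $\alpha$, such that for $D$ and then $r$ large enough,
\begin{equation}\label{dual}
\sum_k\Bigl(\int\lambda_k(G(x))\,Q^{\mu\cdot x}\,dx\Bigr)\Bigl(\sum_{j\in(\Z/r)^E}(p_k\widetilde F)(j)\,Q^{-\mu\cdot j}\Bigr)=\pm\,r^{|E|}\,\Omega .
\end{equation}
Each $x_e$ is integrated along $\re x_e=n_0-\frac14$, and $\Omega$ is the value of $G(j^0)$. In particular $|\Omega|\ge r^{-C}$.
\end{theorem}

\begin{proof}
We first construct $\sum\lambda_k\otimes p_k$ algebraically. On $\cK=\cN^*\otimes_K\cN_0$ consider the commuting operators
$$\nabla_e=\sigma_e\otimes\sigma_e-1,\qquad \varpi_e=1-Y_e^{-1}\otimes Y_e .$$
The Koszul complex of the $\varpi_e$ has homology $\Tor^\cO(\cN^*,\cN_0)$. Since $\cN^*$ is flat over $\cO$, this vanishes in positive degrees. In degree zero it is $\End_\cR\cN$, by lemma \ref{localise}.

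Let $\partial$ be the Koszul differential, and $\nabla$ the coboundary formed from the $\nabla_e$ using a second set of exterior variables. Choose $\phi_0\in\cK$ representing the identity of $\cN$. The identity is shift-invariant, so $\nabla\phi_0=\partial\phi_1$ for some $\phi_1$. Then $\partial\nabla\phi_1=0$, so $\nabla\phi_1=\partial\phi_2$, and so on. In components, we obtain elements $\phi^H_J\in\cK$, for subsets $H,J\subset E$ of equal size, with
\begin{equation}\label{stairs}
\sum_{i\in H}\pm\nabla_i\,\phi^{H\setminus i}_J=\sum_{i\notin J}\pm\varpi_i\,\phi^H_{J\cup i}\qquad\text{when }|H|=|J|+1 .
\end{equation}
Define $\lambda_k$ and $p_k$ by $\phi^E_E=\sum\lambda_k\otimes p_k$. Take $D$ so that (\ref{small}) holds for all the elements of $\cN^*$ used here.

Next, regard $\lambda\otimes p\in\cK$ as the function
$$\lambda(G(x))\,(p\widetilde F)(j)\,Q^{\mu\cdot(x-j)}.$$
It is holomorphic in $x$, decays by (\ref{small}), and has period $r$ in each $j_e$. The operator $\nabla_e$ becomes the difference for the simultaneous shift of $x_e$ and $j_e$, and $\varpi_e$ becomes multiplication by $1-Q^{j_e-x_e}$.

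Let $\mathsf I_e$ denote the operation $X^{-1}\sum_{j_e}\int dx_e$. As $X$ is half an odd integer, $\varpi_e$ has exactly two zeros with $n_0-\frac14<\re x_e<n_0+\frac34$ and $j_e\in\Z/r$, namely
\begin{equation}\label{twopoints}
(x_e,j_e)=(n_0,\,n_0)\qquad\text{and}\qquad(n_0+\tfrac12,\ n_0+\tfrac12-X).
\end{equation}
Let $\mathsf P_e$ be the sum of the evaluations at these two points. By Cauchy's theorem,
\begin{equation}\label{rules}
\mathsf I_e(\nabla_e\phi)=0,\qquad\mathsf P_e(\varpi_e\phi)=0,\qquad\mathsf I_e(\varpi_e^{-1}\nabla_e\phi)=\mathsf P_e\phi .
\end{equation}

Put $\mathsf R_J=\prod_{e\in J}\mathsf I_e\prod_{e\notin J}\mathsf P_e$. In (\ref{stairs}) take $H=J\cup e$, divide by $\varpi_e$, and apply $\mathsf R_H$. By (\ref{rules}), only the term $i=e$ survives on each side, and we obtain $\mathsf R_J\phi^J_J=\pm\mathsf R_H\phi^H_H$. Adding the edges one at a time gives
$$\mathsf R_E\,\phi^E_E=\pm\,\mathsf R_\emptyset\,\phi_0 .$$
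The left-hand side is $X^{-|E|}$ times the left-hand side of (\ref{dual}).

The right-hand side is a sum over $2^{|E|}$ points at which $Q^x=Q^j$. Since $\phi_0$ represents the identity, $\phi_0(x,j)$ at such a point is $Q^{\mu\cdot(x-j)}$ times the value of the vector $G(x)$, computed by the rule $pF\mapsto(p\widetilde F)(j)$. At $x=j=j^0$ this is $\Omega$. It is unchanged by bounded simultaneous shifts, because $\nabla\phi_0=\partial\phi_1$.

Now replace $(x_e,j_e)=(n_0,n_0)$ by $(X-1-n_0,\,-1-n_0)$. By (\ref{iotas}) and lemma \ref{project}, the section $G$ is even under this reflection, while $\widetilde F$ is odd. So the value changes sign. The exponential also changes sign, since $Q^{\mu_eX}=-1$. The new point differs from the second point of (\ref{twopoints}) by a bounded simultaneous shift. All $2^{|E|}$ terms are therefore equal to $\Omega$, which proves (\ref{dual}). The bound on $\Omega$ follows from lemma \ref{project}.
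\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

By (\ref{small}), each integral in (\ref{dual}) is at most $r^C\exp(-\frac r{2\pi}\vol(\alpha))$ in modulus. The right-hand side is at least $r^{-C}$. So one of the sums over $j$ is at least $r^{-C}\exp(\frac r{2\pi}\vol(\alpha))$.

The numbers $m_e=X-\mu_e$ are integers, and $Q^{-\mu\cdot j}=Q^{m\cdot j}$. Each $p_k$ is a fixed $K$-linear combination of monomials $Y^s\sigma^{s'}$. In the sum over $j$, the shift $\sigma^{s'}$ contributes only a phase, and $Y^s$ replaces $m$ by $m+s$. Hence by (\ref{fourier}) there is a vector $s$, from a fixed finite set, for which $b=m+s-\mathbf 1$ satisfies (\ref{bound}). By the choice of $\mu$,
$$\Bigl|b_e-\frac r{4\pi}\bigl(2\pi-\theta_e(\alpha)\bigr)\Bigr|\le C .$$
As $Z_r(b)\ne0$, no $b_e$ equals $-1$. If $b_e\le-2$, then it is bounded, and replacing it by $-2-b_e$ does not change $|Z_r(b)|$. This gives a colouring with the required properties and proves the theorem.

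\section{Four-manifolds}\label{secfour}

\subsection{Proof of Theorem \ref{fourd}}

The embedding of $\Gamma$ in $W$ gives each face a gleam in $\frac12\Z$, and these determine $\widetilde\Gamma$. Turaev's shadow formula \cite[Chapter X]{TU} (see also \cite{CM}) computes $Z_{WRT}(\partial\widetilde\Gamma)$, up to a phase and a fixed power of $N$, as
$$\sum_{j\ \text{admissible}}F(j)\prod_e[2j_e+1].$$
Here $F$ includes the factor (\ref{twist}), with $\nu_e$ equal to twice the gleam, up to an overall sign. A meridian of colour $b_e$ around the face $e$ multiplies its weight by $(-1)^{b_e}[(2j_e+1)(b_e+1)]/[2j_e+1]$. Thus $|Z_{WRT}(\partial\widetilde\Gamma,\gamma(b))|$ is a fixed power of $N$ times the modulus of the sum (\ref{defZ}) with this $F$.

Section \ref{proofmain} proves (\ref{bound}) for that sum, for any integers $\nu_e$. Replacing each odd $b_e$ by $r-2-b_e$ leaves the sum unchanged and alters $\theta_e(b)$ by $O(1/r)$. This proves the theorem.

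\subsection{Examples}

\subsubsection{The boundary of the 4-simplex}

Let $\cT$ be the boundary of the 4-simplex. By the Fourier transform theorem of \cite{BGM}, $Z_r(b)$ is a power of $N$ times the relativistic spin network on its 1-skeleton. This is the quantum $10j$-symbol, the vertex amplitude of the Barrett-Crane model \cite{BC}.

Take any hyperbolic 4-simplex whose vertices lie beyond infinity and whose edges all meet hyperbolic space. Its five truncated facets give a polyhedral metric on $\cT$, and by convexity the cone angles are less than $2\pi$. Theorem \ref{main} shows that, for suitable colourings converging to these cone angles, the $10j$-symbol grows at least at the rate given by the total volume of the facets.

\subsubsection{Complexes with large faces}

Suppose that the special 2-complex $\Gamma$ has $n$ vertices, and that the face $e$ has $k_e\ge6$ corners for every $e$. Given any $\theta_e\in[0,2\pi]$, assign the angle $\theta_e/k_e\le\pi/3$ to each of these corners. This is an angle structure. By the Schl\"afli formula the volume decreases as the angles increase. So $\vol(\alpha)\ge nv_3$, where $v_3$ is the volume of the regular ideal tetrahedron.

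Hence, for any locally flat embedding of $\Gamma$ in any four-manifold, the invariant of theorem \ref{fourd} is at least $r^{-C}e^{rnv_3/2\pi}$ for some colouring with cone angles within $C/r$ of any prescribed values in $[0,2\pi]$. In particular this holds for a proportion of all colourings which is bounded below independently of $r$.

\end{document}
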